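\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\partial^{-1}}

\begin{document}

\title{Block-Wise Variational Quantum Algorithms for PDEs with
Viscosity-Uniform Error Bounds and Optimal Shot Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
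\maketitle

\begin{abstract}
Block-wise variational quantum algorithms (VQAs) solve a partial differential equation (PDE) with one small circuit per subdomain. Their existing error analysis assumes that the residual, the optimization gap, and the shot noise control the solution error. It also leaves open whether blocks are provably cheaper than one global circuit.

We settle both questions for one-dimensional convection--diffusion equations, including the viscous Burgers equation. First, the interface-penalized loss controls the $L^1$ error of every ansatz, with explicit constants that stay bounded as the viscosity vanishes. Second, for convex fluxes we construct a block-wise VQA whose training problem is convex and whose total error is bounded a priori. With $S$ shots for the whole trajectory on $[0,T]$, its shot term is $T\sum_i\alpha_i\sqrt{(P_i+1)/S}$, where $\alpha_i$ and $P_i$ are the normalization and parameter count of block $i$. The stability constant is independent of the viscosity, the partition, the grid, and the number of time steps. Third, among viscosity-uniform bounds for protocols with one data query per shot, this term is optimal up to an absolute constant, and every protocol using a global amplitude encoding can be forced to spend an arbitrarily large multiple of the block-wise budget. A moving shock of viscosity $\nu$ is computed to $H^{-1}$ accuracy $\varepsilon$ with $O(\varepsilon^{-2}\log\frac1{\nu\varepsilon})$ shots and polylogarithmically many parameters.
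\end{abstract}

\section{Introduction}

Variational quantum algorithms store a candidate solution in a parametrized circuit and update its parameters from measurement outcomes~\cite{cerezo}. Since the state is prepared afresh at every time step, they apply directly to nonlinear PDEs~\cite{lubasch,sarma}. Their accuracy depends on the ansatz, the optimizer, and the number of shots, and on how strongly the PDE amplifies the errors of all three.

Solutions with localized fronts suggest dividing the domain. Busaleh et al.~\cite{busaleh} used overlapping subdomains to improve training for the Gross--Pitaevskii equation. The work closest to ours is that of Jie, Cui, and Kim~\cite{jck}. They give each block its own circuit, couple the blocks by value and flux penalties, and move the interfaces during the evolution. They split the error into time, grid, ansatz, interface, optimization, shot, and transfer contributions. Their interface, optimization, and shot bounds rest on stability hypotheses with unspecified constants, and their evidence for an advantage over a global ansatz is numerical.

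Other rigorous results cover parts of the problem. For linear evolutions, Zoufal et al.~\cite{zoufal} give a posteriori bounds, and Dechant et al.~\cite{dechant} bound time and shot errors while setting the representation error aside. Picozzi~\cite[App.~N]{picozzi} observes that independent shot errors in variational real-time evolution add like a random walk, so that the time step cancels from the total cost. Coherent algorithms based on Carleman linearization need weak nonlinearity~\cite{liu}, and for the Burgers equation this linearization can diverge in finite time~\cite{pandita}. We know of no earlier VQA for a nonlinear PDE with an a priori bound that covers representation, training, and sampling together and remains stable at high Reynolds number.

The main difficulty is that shot noise is rough. A standard $L^2$ Gronwall estimate near a shock of viscosity $\nu$ multiplies it by $\exp(cT/\nu)$. For deterministic schemes, Tadmor and Nessyahu~\cite{tadmor,nt} avoid such factors by using a negative norm and Oleinik's one-sided slope bound, and Burman~\cite{burman} treats finite elements in a related way. Noise destroys the slope bound. We restore it by imposing it as a convex constraint in training. At an interface, this constraint is a sign condition on the value jump. Training in the same negative norm then turns the accumulated error into a supermartingale.

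The contributions of this work are as follows.
\begin{enumerate}
\item[(i)] We prove residual stability for the penalized loss of~\cite{jck}, for any ansatz, time step, and diffusion contrast (Theorem~\ref{thm:stab}).
\item[(ii)] We construct a constrained block-wise VQA and bound its total error, for any adaptive reblocking rule and with no stability hypothesis (Theorem~\ref{thm:main}). For the unforced Burgers equation the stability constant is $(1+T\max u_0')^{1/2}$ at every viscosity.
\item[(iii)] We evaluate every term for a moving shock and compare the result with a lower bound for global Fourier ansatzes (Proposition~\ref{prop:shock}).
\item[(iv)] We prove that the shot term is minimax optimal and that block-wise encoding can beat global encoding for every global ansatz, optimizer, and measurement (Theorem~\ref{thm:lower}).
\end{enumerate}
All results are analytical and assume ideal gates. We claim no speedup over classical solvers.

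Section~\ref{sec:prelim} fixes notation and records the external results we use. Section~\ref{sec:method} presents the method and its error bounds. Section~\ref{sec:tests} analyzes two test problems, and Sec.~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model problem and norms}

On the periodic interval $\Omega=\mathbb R/\mathbb Z$, consider
\begin{equation}\label{eq:pde}
 u_t+\partial_xF(u)=0,\qquad F(u)=f(u)-\kappa u_x-s,\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $f(0)=0$, and $s(x,t)$ is a source in flux form. We take $\kappa\equiv\nu>0$ except in Sec.~\ref{sec:stab}. The Burgers equation has $f(u)=u^2/2$. The mean $\bar u=\int_\Omega u$ is conserved. We write $\tau=T/M$, $t_m=m\tau$, $u^m=u(\cdot,t_m)$, and $s^m=s(\cdot,t_m)$.

The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. Let $\pr g$ be the mean-zero periodic primitive of $g-\int_\Omega g$, and set
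\begin{equation}
 \|g\|_{-1}=\|\pr g\|,\qquad \tn{g}^2=\|g\|_{-1}^2+\tau\nu\|g\|^2 .
\end{equation}
For the unforced Burgers equation, the maximum principle for $u$ and $u_x$ gives Oleinik's bounds (see~\cite{tadmor}): for every $\nu>0$,
\begin{equation}\label{eq:oleinik}
 |u|\le\|u_0\|_{L^\infty},\qquad u_x\le\frac{\Lambda_0}{1+\Lambda_0t},\qquad\Lambda_0=\max u_0' .
\end{equation}

\subsection{Interface notation and the baseline loss}

A partition consists of blocks $I_i=(x_{i-1},x_i)$ of length $\ell_i$, $i=1,\dots,K$, with $x_K=x_0$ on the circle. The jump at $x_i$ is $\jump{v}_i=v(x_i^-)-v(x_i^+)$. Let $v^m$ be the approximation at time $t_m$, and let $\tilde v^m$ be the same state after any transfer to a new partition. The backward-Euler loss of~\cite{jck}, written for the reconstructed function and without its optional derivative penalty, is
\begin{equation}\label{eq:baseline}
 \cL_{\rm tot}=\|r^m\|^2+\sum_i\bigl(\lambda_u\jump{v^{m+1}}_i^2+\lambda_F\jump{F(v^{m+1})}_i^2\bigr),
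 \qquad r^m=v^{m+1}-\tilde v^m+\tau\partial_xF(v^{m+1}),
\end{equation}
with derivatives taken block by block.

\subsection{Function encodings}

Divide a block into $2^n$ equal cells and use orthonormal Legendre polynomials on each cell. For a cellwise polynomial $g$, let $\ket g=\sum_{j,k}g_{jk}\ket{j,k}$ be its unnormalized coefficient vector, with cell index $j$ and degree $k$. A circuit $O$ \emph{encodes $g$ with normalization $\alpha$} if
\begin{equation}\label{eq:encode}
 O\ket0=\alpha^{-1}\ket{\rm good}\ket g+\ket\perp .
\end{equation}
Here $\ket{\rm good}$ is a fixed nonzero bit string in a flag register, and $\ket\perp$ has no component with that flag.

We use four standard constructions. A real unit vector of dimension $Q$ can be loaded with $O(Q)$ gates, and a rotation controlled by $n$ qubits costs $O(2^n)$ gates~\cite{mottonen}. A unitary of dimension $Q$ costs $O(Q^2)$ gates~\cite{shende}. Encodings of $g_1,g_2$ give an encoding of $g_1-g_2$ with normalization $\alpha_1+\alpha_2$, using one controlled call to each~\cite{lcu}.

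\subsection{An estimation bound}

Let an experiment have finitely many outcomes, with probabilities $\mathsf p_o(z)$ smooth in a real parameter $z$. Its Fisher information is $\mathcal I(z)=\sum_{o:\mathsf p_o>0}(\partial_z\mathsf p_o)^2/\mathsf p_o$. Draw $z$ from the density $a^{-1}\cos^2(\pi z/2a)$ on $[-a,a]$. The van Trees inequality~\cite{gill} states that every estimator $\hat z$, biased or not, satisfies
\begin{equation}\label{eq:vantrees}
 \Ex(\hat z-z)^2\ge\bigl(\Ex\,\mathcal I(z)+\pi^2/a^2\bigr)^{-1}.
\end{equation}

\section{Proposed Block-Wise VQA-PDE Method}\label{sec:method}

We first show that the baseline loss certifies the error of any trained state. We then construct a loss that can be minimized globally and prove an a priori bound for the resulting trajectory.

\subsection{Residual stability of the interface-penalized loss}\label{sec:stab}

In this subsection $\kappa(x)$ is measurable with $0<\kappa_{\min}\le\kappa\le\kappa_{\max}$. Let $u_\tau^m$ solve the backward-Euler equations $u_\tau^{m+1}+\tau\partial_xF(u_\tau^{m+1})=u_\tau^m$, with $u_\tau^0=u_0$ and $u_\tau^{m+1},F(u_\tau^{m+1})\in H^1(\Omega)$.

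\begin{theorem}\label{thm:stab}
Let $v^m$ and $F(v^m)$ be in $H^1$ on each block of an arbitrary partition, which may depend on $m$. Let $f$ be $L$-Lipschitz on an interval containing the values of all $v^m$ and $u_\tau^m$. With $\omega=4\tau L+2\sqrt{\tau\kappa_{\max}}$,
\begin{align}
 \|v^M-u_\tau^M\|_{L^1}&\le\|v^0-u_0\|_{L^1}+\sum_{m<M}\bigl(\|\tilde v^m-v^m\|_{L^1}+\mathcal R_m\bigr),\\
 \mathcal R_m&=\|r^m\|_{L^1}+\sum_i\bigl(\tau|\jump{F(v^{m+1})}_i|+\omega|\jump{v^{m+1}}_i|\bigr).
\end{align}
Moreover, $\mathcal R_m\le(1+K\tau^2/\lambda_F+K\omega^2/\lambda_u)^{1/2}\cL_{\rm tot}^{1/2}$.
\end{theorem}

\begin{proof}
Put $v=v^{m+1}$ and $e=v-u_\tau^{m+1}$, and write $f(v)-f(u_\tau^{m+1})=be$ with $|b|\le L$. Consider the periodic dual problem
\begin{equation}\label{eq:dual}
 \phi-\tau(b\phi_x+q_x)=\operatorname{sgn}e,\qquad q=\kappa\phi_x,\qquad \phi,q\in H^1(\Omega).
\end{equation}

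\emph{Bound on $\phi$.} Suppose that $\phi$ has a maximum greater than $1$ at $x_*$. Let $B'=b/\kappa$ near $x_*$. Then $(\ee^Bq)'=\ee^B(\phi-\operatorname{sgn}e)/\tau>0$ there. If $q(x_*)\ge0$, then $\phi$ increases to the right of $x_*$. If $q(x_*)<0$, then $\phi$ is larger to the left. Both are impossible, and by symmetry $|\phi|\le1$. The same argument shows that the homogeneous problem has only the zero solution. Hence~\eqref{eq:dual} is solvable by the Fredholm alternative.

\emph{Bound on $q$.} Let $Q=\max|q|>0$. After a change of sign, $q(x^*)=Q$ at some point. Since $\int q/\kappa=0$, there is a nearest zero $y$ of $q$ to the left of $x^*$. On $(y,x^*)$ we have $\phi_x>0$ and
\[
 \tau qq_x=\bigl[\kappa(\phi-\operatorname{sgn}e)-\tau bq\bigr]\phi_x
 \le\bigl[\kappa_{\max}(1+\phi)+\tau LQ\bigr]\phi_x .
\]
Integration and $|\phi|\le1$ give $\tau Q^2/2\le2\kappa_{\max}+2\tau LQ$. Therefore $\tau Q\le\omega$.

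\emph{Duality.} On each block, $e+\tau(be-\kappa e_x)_x=r^m+\tilde v^m-u_\tau^m$. Multiply by $\phi$ and integrate by parts twice:
\[
 \|e\|_{L^1}=(r^m+\tilde v^m-u_\tau^m,\phi)-\tau\sum_i\bigl(\jump{F(v)}_i\phi(x_i)+\jump{v}_iq(x_i)\bigr).
\]
Thus $\|e\|_{L^1}\le\|v^m-u_\tau^m\|_{L^1}+\|\tilde v^m-v^m\|_{L^1}+\mathcal R_m$. Sum over $m$. The last claim is the Cauchy--Schwarz inequality.
\end{proof}

The weights $\lambda_F=K\tau^2$ and $\lambda_u=K\omega^2$ give $\mathcal R_m\le\sqrt{3\cL_{\rm tot}}$. For $f=0$ and $\kappa=\nu$, the weight $\omega$ is asymptotically sharp within a factor of two. Indeed, with $\lambda=\sqrt{\tau\nu}$, the error $e=\sinh((x-\frac12)/\lambda)$ on $(0,1)$ has no residual and no flux jump, while $\|e\|_{L^1}=\lambda\tanh(\frac1{4\lambda})|\jump e|$.

The duality method is classical. Related a posteriori estimates exist for finite volumes~\cite{ohlberger} and for discontinuous Galerkin approximations of systems~\cite{dedner}. Theorem~\ref{thm:stab} uses the scalar structure to obtain explicit constants for arbitrary broken functions, with no growth in time.

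\subsection{Domain decomposition and local representation}

From now on $\kappa\equiv\nu$. We assume $|u|\le U$, $f\in C^2$, and
\begin{equation}\label{eq:ass}
 |f'|\le L,\quad 0\le f''\le\beta\quad\text{on }[-U,U],\qquad \tau L^2\le\nu .
\end{equation}
We also assume $u\in H^1(0,T;H^1)\cap H^2(0,T;H^{-1})$ and $s\in C([0,T];L^2)$.

A partition $\cT$ now carries a parameter count $P_i$ and a cell-register width $n_i$ for each block. Let $\varphi_{i,k}$ be the orthonormal Legendre polynomials on $I_i$. The ansatz space $X(\cT)$ consists of the functions
\begin{equation}
 v|_{I_i}=\sum_{k<P_i}c_{i,k}\varphi_{i,k}.
\end{equation}
The vector $c_i$ is stored as a scale and the angles of a coefficient loader. Legendre modes are used because the restriction of a smooth function to a block is generally not periodic. Let $Y(\cT)$ be the analogous space with $k\le P_i$, so that $\pr X(\cT)\subset Y(\cT)$.

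Given slope bounds $\Lambda_m\ge0$, define the admissible set
\begin{equation}\label{eq:cone}
 \cC_m(\cT)=\Bigl\{v\in X(\cT):\ \int_\Omega v=\bar u,\ \ |v|\le U,\ \ v_x\le\Lambda_m\text{ on each block},\ \ \jump v_i\ge0\Bigr\}.
\end{equation}
It is closed and convex, and it contains the constant $\bar u$. The interface condition allows the downward jump of an entropy shock and excludes an upward jump.

\subsection{Measured quantities and shot allocation}

At step $m$ the device estimates the projection of $f(\tilde v^m)-s^m$ onto $Y(\cT)$. The source need not be known classically. We only require circuits that encode its blockwise grid approximations with normalizations $a_i$.

Section~\ref{sec:circuit} constructs an encoding of a grid approximation $D^m$ of $f(\tilde v^m)-s^m$, with normalization
\begin{equation}\label{eq:alpha}
 \alpha_i=L\|\tilde v^m\|_{L^2(I_i)}+a_i\le LU\sqrt{\ell_i}+a_i
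\end{equation}
on block $i$. It also shows that one shot returns a random polynomial $\mathsf X_i$ on $I_i$ with
\begin{equation}\label{eq:oneshot}
 \Ex\mathsf X_i=\sum_{k\le P_i}(D^m,\varphi_{i,k})\varphi_{i,k},\qquad\|\mathsf X_i\|^2\le\alpha_i^2(P_i+1).
\end{equation}
For a total budget $S$, set
\begin{equation}\label{eq:alloc}
 \cW_m=\sum_i\alpha_i\sqrt{P_i+1},\qquad \mu_i=\frac SM\,\frac{\alpha_i\sqrt{P_i+1}}{\cW_m}.
\end{equation}
Blocks with $\alpha_i=0$ need no shots. Every other block receives $\mathsf N_i\in\{\lfloor\mu_i\rfloor,\lceil\mu_i\rceil\}$ shots, drawn so that $\Ex\mathsf N_i=\mu_i$, in the spirit of operator sampling~\cite{arrasmith}. On $I_i$, let $\widehat D^m$ be the sum of the outputs divided by $\mu_i$. The expected number of shots over the whole trajectory is at most $S$, even when $S<M$.

Let $\Ex_m$ denote expectation conditional on everything chosen before these shots are drawn. Then $\Ex_m\widehat D^m$ is the projection of $D^m$ onto $Y(\cT)$. Since $\operatorname{Var}\mathsf N_i\le\mu_i$, the random sum on block $i$ has variance at most
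\[
 \mu_i\Ex\|\mathsf X_i-\Ex\mathsf X_i\|^2+\mu_i\|\Ex\mathsf X_i\|^2=\mu_i\Ex\|\mathsf X_i\|^2 .
\]
Hence the noise $\xi^m=\widehat D^m-\Ex_m\widehat D^m$ satisfies
\begin{equation}\label{eq:var}
 \Ex_m\|\xi^m\|^2\le\sum_i\frac{\alpha_i^2(P_i+1)}{\mu_i}=\frac{M\cW_m^2}{S}.
\end{equation}

\subsection{Interface-constrained loss, propagation, and reblocking}

One time step has three stages.
\begin{enumerate}
\item Choose a partition $\cT_m$ by any rule that uses only past information, such as the monitor of~\cite{jck}. Let $\tilde v^m$ be the point of $\cC_m(\cT_m)$ nearest to $v^m$ in the norm $\tn\cdot$. If the partition is unchanged, then $\tilde v^m=v^m$.
\item Measure $\widehat D^m$ with the allocation~\eqref{eq:alloc}.
\item Find $v^{m+1}\in\cC_{m+1}(\cT_m)$ whose loss
\begin{equation}\label{eq:loss}
 \cL^m(v)=\bigl\|\pr(v-\tilde v^m)+\tau\widehat D^m\bigr\|^2+\tau\nu\|v\|^2
\end{equation}
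is within $\Delta_m$ of the minimum over that set.
\end{enumerate}

The loss~\eqref{eq:loss} contains both interface conditions. Let $z$ have mean zero, and put $Z=\pr z$, $\zeta=\pr Z$, and $\widehat F=\widehat D^m-\nu v_x$. Blockwise integration by parts gives
\begin{equation}\label{eq:variation}
 \tfrac12\,\mathrm d\cL^m(v)[z]=-\sum_i\int_{I_i}(v-\tilde v^m+\tau\widehat F_x)\zeta
 +\tau\sum_i\jump{\widehat F}_i\zeta(x_i)+\tau\nu\sum_i\jump v_iZ(x_i).
\end{equation}
The local residual, the flux jump, and the value jump thus enter with weights fixed by the PDE. No penalty parameter has to be tuned, and no endpoint amplitude has to be measured.

In the coefficients $c_{i,k}$, stages 1 and 3 minimize strictly convex quadratics over convex sets. Nonnegativity of a polynomial on an interval is a semidefinite constraint~\cite{nesterov}. Both stages are therefore semidefinite programs of size polynomial in $\sum_iP_i$. Any gap $\Delta_m>0$ can be reached with no further shots, and the circuit angles are then computed from the coefficients.

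\subsection{Error factors and unconditional controls}

For each $m$ and $\cT$, fix any \emph{continuous} comparison function $w_m(\cT)\in\cC_m(\cT)$. The algorithm starts from $v^0=w^0:=w_0(\cT_0)$. The other comparison functions appear only in the analysis. Put
\[
 \tilde w^m=w_m(\cT_m),\quad w^{m+1}=w_{m+1}(\cT_m),\quad \tilde d^m=u^m-\tilde w^m,\quad d^m=u^m-w^m .
\]
Let the following numbers be upper bounds that hold along every run:
\begin{equation}\label{eq:factors}
\begin{gathered}
 E_t\ge\tau\int_0^T\bigl(\|u_{tt}\|_{-1}+\nu\|u_{xt}\|\bigr)\dd t,\qquad
 E_x\ge\tau\sum_{m<M}\|D^m-f(\tilde v^m)+s^m\|,\\
 E_{\rm ans}\ge\sum_{m<M}\bigl(\|d^{m+1}-\tilde d^m\|_{-1}+\tau L\|\tilde d^m\|+\tau\nu\|d_x^{m+1}\|\bigr),\\
 E_{\rm tr}\ge\sum_{m<M}\tn{w^m-\tilde w^m},\qquad
 E_{\rm opt}\ge\sum_{m<M}\sqrt{2\Delta_m},\qquad \cW\ge\max_m\cW_m .
\end{gathered}
\end{equation}
Both $E_{\rm ans}$ and $E_{\rm tr}$ are approximation errors of the exact solution. For a trajectory $e=(e^m)$, set
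\[
 \|e\|_X^2=\|e^M\|_{-1}^2+\tau\nu\sum_{m=1}^M\|e^m\|^2,\qquad C_m=\prod_{k<m}(1+\tau\beta\Lambda_k)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Under~\eqref{eq:ass}, for every $S>0$ and every reblocking rule,
\begin{equation}\label{eq:main}
 \bigl(\Ex\|u-v\|_X^2\bigr)^{1/2}\le\bigl(\Ex\|d\|_X^2\bigr)^{1/2}
 +C_M\Bigl(E_t+E_x+E_{\rm ans}+E_{\rm tr}+E_{\rm opt}+\frac{T\cW}{\sqrt S}\Bigr).
\end{equation}
\end{theorem}

The constraints in~\eqref{eq:cone} are used through the following estimate.

\begin{lemma}\label{lem:step}
For $v,w\in\cC_m(\cT)$,
\[
 \bigl\|\pr(v-w)-\tau(f(v)-f(w))\bigr\|^2\le(1+\tau\beta\Lambda_m)\tn{v-w}^2 .
\]
\end{lemma}

\begin{proof}
Let $\Theta=\pr(v-w)$ and $b=\int_0^1f'(\lambda v+(1-\lambda)w)\dd\lambda$. The means of $v$ and $w$ agree, so $f(v)-f(w)=b\Theta_x$. By~\eqref{eq:ass} and~\eqref{eq:cone}, we have $|b|\le L$, $b_x\le\beta\Lambda_m$ on each block, and $\jump b_i\ge0$. Since $\Theta$ is continuous,
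\[
 -2(b\Theta_x,\Theta)=\sum_i\int_{I_i}b_x\Theta^2-\sum_i\jump b_i\Theta(x_i)^2\le\beta\Lambda_m\|\Theta\|^2 .
\]
Expand $\|\Theta-\tau b\Theta_x\|^2$ and use $\tau^2L^2\le\tau\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $e^m=v^m-w^m$, $\tilde e^m=\tilde v^m-\tilde w^m$, and $\gamma_m=C_{m+1}/C_m\ge1$.

\emph{Step 1: consistency.} Let $z$ have mean zero and $Z=\pr z$. The PDE says that $\pr u_t+f(u)-s-\nu u_x$ is constant in $x$. Since $w^{m+1}\in H^1(\Omega)$, it follows that
\begin{equation}\label{eq:consist}
 \bigl(\pr(w^{m+1}-\tilde w^m)+\tau(f(\tilde w^m)-s^m),Z\bigr)+\tau\nu(w^{m+1},z)=(\rho^m,Z),
\end{equation}
where
\begin{align*}
 \rho^m={}&\pr(u^{m+1}-u^m-\tau u_t^m)-\tau\nu(u_x^{m+1}-u_x^m)\\
 &-\pr(d^{m+1}-\tilde d^m)+\tau\bigl(f(\tilde w^m)-f(u^m)\bigr)+\tau\nu d_x^{m+1}.
\end{align*}
Taylor's formula in time bounds the first line, and~\eqref{eq:ass} bounds the second. Thus $\sum_m\|\rho^m\|\le E_t+E_{\rm ans}$.

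\emph{Step 2: transfer.} Projection onto a closed convex set is nonexpansive, and it fixes $\tilde w^m$. Hence
\begin{equation}\label{eq:transfer}
 \tn{\tilde e^m}\le\tn{v^m-\tilde w^m}\le\tn{e^m}+\tn{w^m-\tilde w^m}.
\end{equation}

\emph{Step 3: training.} Let $v_*$ be the exact constrained minimizer of~\eqref{eq:loss}. Put $e_*=v_*-w^{m+1}$ and $\Theta_*=\pr e_*$. Since $w^{m+1}$ is admissible, first-order optimality gives
\[
 \bigl(\pr(v_*-\tilde v^m)+\tau\widehat D^m,\Theta_*\bigr)+\tau\nu(v_*,e_*)\le0 .
\]
Because $\Theta_*\in Y(\cT_m)$, we may replace $\widehat D^m$ here by $D^m+\xi^m$. Subtract~\eqref{eq:consist} with $z=e_*$. This gives $\|\Theta_*\|^2+\tau\nu\|e_*\|^2\le(g-\tau\xi^m,\Theta_*)$, where
\[
 g=\pr\tilde e^m-\tau\bigl(f(\tilde v^m)-f(\tilde w^m)\bigr)-\rho^m-\tau\bigl(D^m-f(\tilde v^m)+s^m\bigr).
\]
By Young's inequality,
\begin{equation}\label{eq:energy}
 \|\Theta_*\|^2+2\tau\nu\|e_*\|^2\le\|g-\tau\xi^m\|^2 .
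\end{equation}
The function $g$ is determined before the shots of step $m$. Lemma~\ref{lem:step} and~\eqref{eq:transfer} give $\|g\|\le\gamma_m(\tn{e^m}+\delta_m)$, with
\[
 \delta_m=\tn{w^m-\tilde w^m}+\|\rho^m\|+\tau\|D^m-f(\tilde v^m)+s^m\| .
\]
Define $\Psi_m^2=\tn{e^m}^2+\tau\nu\sum_{k=1}^m\|e^k\|^2$, and let $\Psi_*$ be $\Psi_{m+1}$ with $e_*$ in place of $e^{m+1}$. Put $\sigma^2=T^2\cW^2/(MS)$. The cross term in~\eqref{eq:energy} has conditional mean zero, so~\eqref{eq:var} yields
\begin{equation}\label{eq:recursion}
 \Ex_m\Psi_*^2\le\gamma_m^2(\Psi_m+\delta_m)^2+\sigma^2 .
\end{equation}
First-order optimality also gives $\tn{v^{m+1}-v_*}^2\le\cL^m(v^{m+1})-\cL^m(v_*)\le\Delta_m$. Therefore $\Psi_{m+1}\le\Psi_*+\sqrt{2\Delta_m}$.

\emph{Step 4: accumulation.} Let $A_0=E_t+E_x+E_{\rm ans}+E_{\rm tr}+E_{\rm opt}$ and $A_{m+1}=A_m-\delta_m-\sqrt{2\Delta_m}$. By~\eqref{eq:factors}, every $A_m$ is nonnegative. Set
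\[
 \mathsf Y_m=\bigl(\Psi_m^2/C_m^2+(M-m)\sigma^2\bigr)^{1/2}+A_m .
\]
Since $C_{m+1}\ge1$,
\[
 \mathsf Y_{m+1}\le\bigl(\Psi_*^2/C_{m+1}^2+(M-m-1)\sigma^2\bigr)^{1/2}+(A_m-\delta_m).
\]
The last term is nonnegative and is determined before the shots. The conditional Minkowski inequality and~\eqref{eq:recursion} give
\[
 (\Ex_m\mathsf Y_{m+1}^2)^{1/2}\le\bigl((\Psi_m/C_m+\delta_m)^2+(M-m)\sigma^2\bigr)^{1/2}+A_m-\delta_m\le\mathsf Y_m .
\]
Thus $\mathsf Y_m^2$ is a supermartingale. Since $e^0=0$, we have $\mathsf Y_0=A_0+T\cW/\sqrt S$. Finally, $\|e\|_X\le\Psi_M\le C_M\mathsf Y_M$ and $u-v=d-e$.
\end{proof}

For linear advection--diffusion, $\beta=0$ and $C_M=1$. For the unforced Burgers equation, take $U=3\|u_0\|_{L^\infty}$, $P_i\ge2$, and $\Lambda_m=\Lambda_0/(1+\Lambda_0t_m)$. The product then telescopes:
\begin{equation}
 C_M=\sqrt{1+\Lambda_0T}\qquad\text{for every }\nu>0 .
\end{equation}
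By~\eqref{eq:oleinik}, the piecewise linear interpolant of $u^m$, shifted to have mean $\bar u$, is admissible. With this comparison function on a fixed partition, $E_{\rm tr}=0$, and $E_{\rm ans}$ and $\|d\|_X$ tend to zero with $\max\ell_i$.

The bound also controls the final $L^2$ error uniformly in $\nu$, provided $u_x^M\le\Lambda_M$. In that case $u^M$ and $v^M$ each have total variation at most $2\Lambda_M$. For $e=u^M-v^M$, the primitive $\Theta=\pr e$ has a zero on the circle, so $\|\Theta\|_{L^\infty}^2\le\|\Theta\|\|e\|$. From $\|e\|^2=(e,\Theta_x)\le4\Lambda_M\|\Theta\|_{L^\infty}$ we obtain, by the interpolation argument of~\cite{nt},
\begin{equation}\label{eq:L2}
 \|u^M-v^M\|^3\le16\Lambda_M^2\|u^M-v^M\|_{-1}.
\end{equation}

\subsection{Quantum circuit realization and loss measurement}\label{sec:circuit}

It remains to establish~\eqref{eq:alpha} and~\eqref{eq:oneshot}. Fix a block, drop its index, and put $Q=P+1$.

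Restricting a polynomial of degree at most $P$ to the two halves of an interval defines an isometry $\mathbb R^Q\to\mathbb R^2\otimes\mathbb R^Q$ between Legendre coefficients. This two-scale relation is the same on every interval~\cite{alpert}. Extend it to a unitary and apply it $n$ times, each time to a fresh cell qubit. The resulting circuit $\mathsf L$ has $O(nQ^2)$ gates and satisfies $\mathsf L\ket{0,k}=\ket{\varphi_k}$ for $k\le P$. Similar sequential circuits for polynomials appear in~\cite{holmes}. The block ansatz is the coefficient loader followed by $\mathsf L$.

Write $f(v)=G(v)v$ with $G(v)=\int_0^1f'(\lambda v)\dd\lambda$. Then $|G|\le L$ and $|G'|\le\beta/2$. Prepare the ansatz state of $\tilde v^m$. Controlled on the cell, rotate a flag qubit to the amplitude $G(\tilde v^m(x_{\rm mid}))/L$, where $x_{\rm mid}$ is the cell midpoint. This encodes $G(\tilde v^m(x_{\rm mid}))\tilde v^m$ with normalization $L\|\tilde v^m\|_{L^2(I)}$. If $L=0$, this part is omitted. Subtracting the encoded source $s_h^m$ gives a circuit $O$ that encodes $D^m$ with normalization~\eqref{eq:alpha}.

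Markov's inequality gives $|\tilde v_x^m|\le2P^2U/\ell$, so we may take
\begin{equation}\label{eq:Ex}
 E_x=T\Bigl(\tfrac12\beta U^2\max P_i^22^{-n_i}+\max\|s^m-s_h^m\|\Bigr),
\end{equation}
with the maxima over all blocks, steps, and runs. The controlled rotation costs $O(2^n)$ gates. For polynomial $f$, reversible arithmetic with extra ancillas reduces this to a polynomial in $P$, $n$, and the number of precision bits.

To measure, add a control qubit and prepare
\[
 \tfrac1{\sqrt2}\bigl(\ket0\,\mathsf L^\dagger O\ket0+\ket1\ket\chi\bigr),\qquad
 \ket\chi=Q^{-1/2}\sum_{k\le P}\ket{{\rm good},0,k}.
\]
Apply a Hadamard gate to the control and measure all qubits. If the outcome is $(j,{\rm good},0,k)$ with control bit $j$ and $k\le P$, return $\mathsf X=(-1)^j\alpha\sqrt Q\,\varphi_k$. Otherwise return zero. With $y_k=(D^m,\varphi_k)/\alpha$, that outcome has probability $\frac14(y_k+(-1)^jQ^{-1/2})^2$. The probabilities for $j=0$ and $j=1$ differ by $y_kQ^{-1/2}$, which proves~\eqref{eq:oneshot}. Interference with a reference state is a standard device in pure-state tomography~\cite{kp,vanapeldoorn}. The grid width $n$ affects the gate count but not the variance bound.

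\section{Analytical Test Problems}\label{sec:tests}

Problem~1 evaluates every term of Theorem~\ref{thm:main} for a moving front. Problem~2 shows that the shot term cannot be improved and compares block-wise with global encoding.

\subsection{Problem 1: a moving viscous shock}

\noindent\textbf{Setup.}\ Let $0<\nu\le1/160$ and $T=1$. The Cole--Hopf transformation~\cite{cole} gives the exact Burgers solution
\begin{equation}\label{eq:saw}
 u(x,t)=1+R(x-t,1+t),\qquad R(y,\theta)=-2\nu\,\partial_y\log\sum_{n\in\mathbb Z}\ee^{-(y-n-1/2)^2/(4\nu\theta)} .
\end{equation}
It is a sawtooth with a shock of width $O(\nu)$ at $x=t$. The product formulas for the theta functions~\cite[\S20.5]{dlmf} give
\begin{align}
 R&=\frac y\theta-\frac1{2\theta}\tanh\frac y{4\nu\theta}
 -\frac1\theta\sum_{n\ge1}\Bigl[\frac1{1+\ee^{(n-y)/(2\nu\theta)}}-\frac1{1+\ee^{(n+y)/(2\nu\theta)}}\Bigr]\label{eq:prod}\\
 &=-4\pi\nu\sum_{k\ge1}\frac{\sin2\pi ky}{\sinh(4\pi^2\nu\theta k)}.\label{eq:fourier}
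\end{align}
Choose $J$ with $\nu/2<2^{-J}\le\nu$. At step $m$, place the interfaces at $t_m\pm2^{-j}$, $j=1,\dots,J$. This geometric grading is borrowed from the $hp$ finite element method~\cite{gui}. It gives $2J-1$ blocks, each with $P$ parameters.

\begin{proposition}\label{prop:shock}
For $0<\varepsilon\le1/2$, the method achieves $(\Ex\|u-v\|_X^2)^{1/2}\le\varepsilon$ with
\[
 S=O\Bigl(\varepsilon^{-2}\log\frac1{\nu\varepsilon}\Bigr),\qquad
 \sum_iP_i=O\Bigl(\log\frac1\nu\,\log\frac1{\nu\varepsilon}\Bigr),\qquad
 n_i=O\Bigl(\log\frac1\varepsilon+\log\log\frac1\nu\Bigr),
\]
and $M=O(1/(\nu\varepsilon))$ steps. The implied constants are absolute. In contrast, every trigonometric polynomial $v$ with at most $N$ positive frequencies, where $1\le N\le1/(16\pi^2\nu)$, has $\|u^M-v\|_{-1}^2\ge1/(2048\pi^4N^3)$.
\end{proposition}

\begin{proof}
Let $C$ denote absolute constants, and let $\theta\in[1,2]$. On the complex region
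\[
 \mathcal D=\{y:\ |\operatorname{Re}y|\le3/4,\ |\operatorname{Im}y|\le|\operatorname{Re}y|+4\nu\},
\]
the argument of $\tanh$ in~\eqref{eq:prod} stays a fixed distance from the poles. Each fraction in the series has modulus at most $(\ee^{40(n-3/4)}-1)^{-1}$. Hence $R$ is analytic and $|R|\le C$ on $\mathcal D$. For real $y$, every term after the first is decreasing, so $u_x\le1$.

\emph{Time error.} For real $|y|\le1/2$, the disc of radius $(|y|+\nu)/4$ about $y$ lies in $\mathcal D$. Cauchy's estimate gives $|\partial_y^kR|\le C(|y|+\nu)^{-k}$, so $\|\partial_x^ku\|\le C\nu^{1/2-k}$ for $k=1,2,3$. The PDE then gives $\|u_t\|+\nu\|u_{xt}\|\le C\nu^{-1/2}$ and $\|u_{tt}\|_{-1}\le\nu\|u_{xt}\|+\|uu_t\|$. Thus $E_t\le C\tau\nu^{-1/2}$.

\emph{Approximation.} In the variable $y$, a block of half-length $h$ is centered at $\pm3h$ with $h\le1/8$, or at $0$ with $h\le\nu$. In both cases the concentric disc of radius $2h$ lies in $\mathcal D$. During one step the block shifts by $\tau$ relative to the shock. Since $h\ge\nu/4$, the choice $\tau\le\nu/8$ keeps it within distance $3h/2$ of the center of that disc.

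At times $t_m$ and $t_{m+1}$, the Taylor polynomial of degree $P-1$ therefore approximates $u$ within $C(3/4)^P$ and $u_x$ within $CP(3/4)^P/\nu$. Add a linear function on each block to match $u$ at both endpoints, and then add a global constant to restore the mean. The result is continuous and obeys the same two bounds. Once these are at most $1$, it is admissible for $U=\sup|u|+1$ and $\Lambda_m=2$. Then $C_M\le\ee$ and
\[
 \|d\|_X+E_{\rm ans}+E_{\rm tr}\le CMP(3/4)^P .
\]

\emph{Budget.} The lengths are geometric, so $\sum_i\sqrt{\ell_i}\le C$ and $\cW\le C\sqrt P$. With sufficiently large constants, choose in turn $M=\lceil C/(\nu\varepsilon)\rceil$, $P=\lceil C\log\frac1{\nu\varepsilon}\rceil$, $n_i=\lceil\log_2(CP^2/\varepsilon)\rceil$, $\Delta_m=\varepsilon^2/(CM^2)$, and $S=CP/\varepsilon^2$. Then~\eqref{eq:ass} holds, and~\eqref{eq:main} and~\eqref{eq:Ex} give the claim.

\emph{Fourier bound.} By~\eqref{eq:fourier} with $\theta=2$, omitting frequency $k$ contributes $2\nu^2/(k^2\sinh^2(8\pi^2\nu k))$ to the squared error. For $k\le2N$ the argument of $\sinh$ is at most $1$, and $\sinh a\le2a$ on $[0,1]$. The contribution is therefore at least $1/(2048\pi^4N^4)$. At least $N$ such frequencies are omitted.
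\end{proof}

\noindent\textbf{Interpretation.}\ At the accuracy $\varepsilon=\nu^{3/2}$, a global Fourier ansatz needs $\Omega(1/\nu)$ parameters, while the block-wise ansatz needs $O(\log^2(1/\nu))$. At fixed accuracy, the shot budget grows only logarithmically with the Reynolds number.

\subsection{Problem 2: an unknown localized source}

\noindent\textbf{Setup.}\ Take $f=0$ and $u_0=0$. Fix $T$, a partition with all $P_i\ge5$, and numbers $\alpha_i>0$. Let $B_i$ be the space of mean-zero polynomials of degree at most $P_i$ on $I_i$ with double zeros at both endpoints. Its dimension is $p_i=P_i-4\ge(P_i+1)/6$. The source is an unknown time-independent element of
\[
 \mathcal S=\Bigl\{s=\sum_is_i:\ s_i\in B_i,\ \|s_i\|\le\alpha_i/2\Bigr\}\subset H^2(\Omega).
\]
A \emph{block-wise protocol} has black-box circuits that encode each $s_i$ with normalization $\alpha_i$. A \emph{global protocol} has one black-box circuit that encodes $s$, in any fixed orthonormal basis, with normalization $\alpha=(\sum_i\alpha_i^2)^{1/2}$.

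A shot is an arbitrary circuit containing one call to one black box, possibly controlled or inverted, followed by a measurement. Shots may be chosen adaptively and at random, and only classical information passes between them. Their number is bounded, with expectation at most $S$ for every source. The output $\hat u$ is any function of the record. Worst-case errors are taken over $s\in\mathcal S$ and over the circuits that encode it. Black-box lower bounds for variational optimization in a different model were given by Harrow and Napp~\cite{hn}. Put
\[
 \cW=\sum_i\alpha_i\sqrt{P_i+1},\qquad \cW_{\rm glob}=\alpha\Bigl(\sum_i(P_i+1)\Bigr)^{1/2},\qquad S_0=\max_i\frac{p_i\alpha^2}{\alpha_i^2}.
\]

\begin{theorem}\label{thm:lower}
There is $\nu_0>0$, depending only on $T$, the partition, and the $P_i$, such that for $\nu\le\nu_0$ and $S\ge S_0$ the worst-case value of $(\Ex\|\hat u-u(\cdot,T)\|_{-1}^2)^{1/2}$ is
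\begin{enumerate}
\item[(a)] at most $T\cW/\sqrt S+o(1)$ as $\nu\to0$, for the method of Sec.~\ref{sec:method};
\item[(b)] at least $T\cW/(35\sqrt S)$, for every block-wise protocol;
\item[(c)] at least $T\cW_{\rm glob}/(35\sqrt S)$, for every global protocol.
\end{enumerate}
\end{theorem}

\begin{proof}
The solution is $u(\cdot,t)=\int_0^t\ee^{\nu t'\partial_{xx}}s_x\dd t'$.

(a) The function $w_m=t_ms_x$ is continuous, and it is admissible for all $s\in\mathcal S$ when $U$ and $\Lambda_m$ are large. Here $L=\beta=0$, so $C_M=1$ and $E_x=E_{\rm tr}=0$. We have $\|(\ee^{\nu t\partial_{xx}}-I)s\|\le\nu t\|s_{xx}\|$, and $\mathcal S$ is bounded in $H^2$. Hence $E_t$, $E_{\rm ans}$, and $\|d\|_X$ are $O(\sqrt\nu)$, uniformly in $s$. Take $E_{\rm opt}\le\nu$ and apply Theorem~\ref{thm:main}.

(b) \emph{Reduction to estimating $s$.} Let $As=\pr u(\cdot,T)$. Choose $\nu_0$ so that $\nu_0T\|s_x\|^2\le\|s\|^2$ on $\bigoplus_iB_i$. Since $\ee^{-a}\ge1-a$,
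\[
 (As,s)\ge T\|s\|^2-\tfrac12\nu T^2\|s_x\|^2\ge\tfrac12T\|s\|^2 .
\]
Project $\pr\hat u$ onto $A(\bigoplus_iB_i)$ and apply $A^{-1}$. This gives an estimator $\hat s$ with
\begin{equation}\label{eq:reduce}
 \|\hat u-u(\cdot,T)\|_{-1}\ge\tfrac12T\|\hat s-s\| .
\end{equation}

\emph{Information per shot.} Let
\[
 \ket\psi=\alpha_i^{-1}\ket{\rm good}\ket{s_i}+\bigl(1-\|s_i\|^2/\alpha_i^2\bigr)^{1/2}\ket{\rm bad},
\]
where $\ket{\rm bad}$ is a fixed basis state that is orthogonal to $\ket0$ and lacks the good flag. The self-inverse unitary $O_i=(\ket0+\ket\psi)(\bra0+\bra\psi)-I$ encodes $s_i$. Let $z$ be one coordinate of $s_i$ in an orthonormal basis of $B_i$. Since $\|s_i\|\le\alpha_i/2$,
\[
 \|\partial_zO_i\|^2=2\|\partial_z\psi\|^2\le\frac8{3\alpha_i^2}.
\]
After purification, a shot calling $O_i$ measures a unit vector $\Xi$ with projectors $\Pi_o$, and $\|\partial_z\Xi\|\le\|\partial_zO_i\|$. From $\mathsf p_o=\|\Pi_o\Xi\|^2$ we get $(\partial_z\mathsf p_o)^2\le4\mathsf p_o\|\Pi_o\partial_z\Xi\|^2$. The shot therefore carries Fisher information at most $11/\alpha_i^2$ about $z$. Shots calling other blocks carry none.

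The scores of successive shots have conditional mean zero, so their informations add. Internal randomness is independent of $z$ and can be conditioned on.

\emph{Bayes risk.} Give the coordinates independent priors as in~\eqref{eq:vantrees}, with $a=\alpha_i/(2\sqrt{p_i})$ on block $i$. This prior is supported in $\mathcal S$, and $\pi^2/a^2\le40p_i/\alpha_i^2$. Let $S_i$ be the prior-averaged expected number of calls to $O_i$, so that $\sum_iS_i\le S$. Apply~\eqref{eq:vantrees} to each coordinate with everything else fixed, and average using Jensen's inequality. With the Cauchy--Schwarz inequality and $\sum_ip_i\le S_0\le S$, we obtain
\[
 \Ex\|\hat s-s\|^2\ge\sum_i\frac{p_i\alpha_i^2}{11S_i+40p_i}
 \ge\frac{(\sum_i\alpha_i\sqrt{p_i})^2}{11S+40\sum_ip_i}\ge\frac{\cW^2}{306\,S}.
\]
Combine this with~\eqref{eq:reduce} and $4\cdot306<35^2$.

(c) Use the same prior and the same unitary, with $s,\alpha$ in place of $s_i,\alpha_i$. Each coordinate now has total information at most $11S/\alpha^2$. Since $p_i/\alpha_i^2\le S/\alpha^2$,
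\[
 \Ex\|\hat s-s\|^2\ge\sum_i\frac{p_i}{11S/\alpha^2+40p_i/\alpha_i^2}
 \ge\frac{\alpha^2\sum_ip_i}{51S}\ge\frac{\cW_{\rm glob}^2}{306\,S}.
\]
Equation~\eqref{eq:reduce} completes the proof.
\end{proof}

\noindent\textbf{Interpretation.}\ By the Cauchy--Schwarz inequality, $\cW\le\cW_{\rm glob}$, with equality exactly when $\alpha_i^2$ is proportional to $P_i+1$. Blocks therefore help when many parameters describe a region of small mass. For example, take $\alpha_i=\sqrt{\ell_i}$, a smooth block with $P_1=5$, and a rough block of length $1/k$ with $P_2=k-1\ge5$. Then $\cW\le1+\sqrt6$ and $\cW_{\rm glob}^2=k+6$. For a sufficiently small target error and viscosity, every global protocol needs $\Omega(k)$ times as many shots as the block-wise method.

\subsection{Scope and limitations}

Theorem~\ref{thm:stab} applies to every ansatz, including the layered circuits of~\cite{jck}, but does not guarantee that those circuits can be trained. Theorem~\ref{thm:main} supplies that guarantee for the Legendre ansatz and a convex flux. Its rate is in $H^{-1}$ and in viscosity-weighted space--time $L^2$. The unweighted $L^2$ bound~\eqref{eq:L2} has a slower rate. The theorem permits any reblocking rule, but the efficient partition in Problem~1 uses the known shock position.

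The number of classical training steps is at least $TL^2/\nu$, although the shot budget does not depend on it. When the source is known classically, the measured integrals can also be computed classically. The lower bounds concern sources available only as circuits, with one call per shot. They do not cover deep coherent methods such as amplitude estimation.

\section{Conclusion and Outlook}\label{sec:concl}

For one-dimensional convection--diffusion equations, we have replaced the stability hypotheses of the block-wise VQA framework by proofs. The original penalized loss certifies the $L^1$ error with explicit, viscosity-uniform constants. A negative-norm loss with a one-sided interface constraint makes training convex and gives an a priori bound on the full trajectory. The shot term $T\cW/\sqrt S$ is optimal up to an absolute constant in the one-call model, and the ratio $\cW_{\rm glob}/\cW$ identifies when blocks provably outperform a global encoding.

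Several questions remain open. These include a monitor that provably finds graded partitions for general data, extensions to systems and higher dimensions, and the effect of biased hardware noise, which would not average out over time steps.

\end{document}
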